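\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Multicast Streaming Erasure Codes for Any Number of Receivers: Constructions and Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source stream is encoded causally and sent to $K$ receivers. Receiver $i$ loses a burst of $B_i$ symbols and must recover each source symbol within a delay of $T_i$. We determine the capacity of this system for every $K$ and all burst lengths and delays. It is the value of an explicit linear program. The converse applies to nonlinear and time-varying codes, while systematic binary convolutional codes attain it. We solve the program in closed form in three regimes, one of which contains every system of capacity at least $1/2$. This yields optimal diversity embedded streaming codes (DE-SCo) for any number of receivers. For two receivers we obtain a formula for all parameters, which settles the low-delay region left open by Badr, Lui and Khisti.
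\end{abstract}

\begin{IEEEkeywords}
Streaming codes, burst erasures, multicast, delay constraints, convolutional codes, linear programming.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{code} for a live source has to protect each symbol before later symbols are known, and its decoder has to release each symbol by a deadline. For a channel that erases a burst of $B$ symbols and a deadline $T\ge B$, the largest rate is $T/(T+B)$. It is attained by the streaming codes (SCo) of Martinian, Sundberg and Trott~\cite{Thesis,MS,MT}.

An SCo is designed for one burst length and one delay. One would prefer a code that repairs short bursts quickly and long bursts more slowly. This can be modelled as multicast to receivers with different pairs $(B_i,T_i)$~\cite{KS}. Badr, Khisti and Martinian~\cite{BKM} proved that a code of rate $T/(T+B)$ which serves a receiver $(B,T)$ can also serve a receiver with bursts of length $\alpha B$ at delay $\alpha T+B$, and at no smaller delay. They left two questions: the best rate for two arbitrary receivers, and optimality for more than two. Badr, Lui and Khisti~\cite{BLK} answered the first outside a low-delay region, which they call region~(f). To our knowledge that region and the second question have remained open.

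We answer both questions. Theorem~\ref{thm:main} gives the capacity for any set of receivers as the value of a linear program in $T_K(T_K+1)/2+1$ variables, where $T_K$ is the largest delay. The converse arranges the conditional mutual informations of an arbitrary code in a triangular array. The construction reads such an array as instructions for updating a polynomial basis, and so turns it back into a linear code. Theorems~\ref{thm:high} and~\ref{thm:low} solve the program in closed form in three regimes. In particular, the delay $\alpha T+B$ of~\cite{BKM} extends to the sequence $\lceil B_jT/B\rceil+B_{j-1}$, and the capacity in region~(f) is
\begin{equation}\label{eq:f}
C=\left(2+\frac{B_1(B_2-T_1)}{T_1(T_2-T_1)}\right)^{-1}.
\end{equation}

Our basis update is borrowed from the Berlekamp--Massey algorithm~\cite{Massey} and its matrix version by Beckermann and Labahn~\cite{BL}. Those algorithms start from a sequence and compute degrees. We prescribe the degrees and produce the sequence, as is done for scalar sequences with a given linear complexity profile~\cite{Rueppel}. In other related work, minimum and average delays of burst-correcting codes are studied in~\cite{LKG,AC}, channels with both burst and isolated erasures in~\cite{Fong,KK}, and two messages with different deadlines in~\cite{Mux}.

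\section{System Model}\label{sec:model}

We use the model of~\cite{BKM,BLK} with $K$ receivers. The source symbols $s[t]$, $t\ge0$, are i.i.d.\ on a finite alphabet and have entropy $h>0$. The encoder sends
\[
x[t]=f_t(s[0],\dots,s[t])\in\cX ,
\]
where $\cX$ is finite and the maps $f_t$ are arbitrary. Receiver $i$ observes this stream with $B_i$ consecutive symbols erased, starting at an arbitrary time. It must determine every $s[t]$, with zero error, from its observations up to time $t+T_i$.

\begin{definition}[Multicast capacity]
A code meeting all $K$ requirements is a multicast streaming code (MU-SCo). Its rate is $R=h/\log|\cX|$. The capacity $C$ is the supremum of these rates.
\end{definition}

The converse uses $\cX$ only through $H(x[t])\le\log|\cX|$. Our results therefore also hold if the rate is normalized by $\sup_tH(x[t])$.

If $T_i<B_i$ for some $i$, then $C=0$~\cite{Thesis}. If $B_i\le B_j$ and $T_i\ge T_j$, then receiver $i$ can imitate receiver $j$ and may be deleted. So we assume without loss of generality that
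\[
1\le B_1<\dots<B_K,\qquad T_1<\dots<T_K,\qquad B_i\le T_i .
\]
Put $B_0=T_0=0$, $T_{K+1}=\infty$, and
\[
\theta_i=T_i-B_i,\qquad L_i=T_i-B_{i-1}.
\]
\emph{Phase} $i$, for $0\le i\le K$, is the set of times $T_i\le t<T_{i+1}$. For $t$ in phase $i$ let
\[
b(t)=B_i,\qquad w(t)=t+1-B_i .
\]
During phase $i<K$ the function $w$ climbs in unit steps from $\theta_i+1$ to $L_{i+1}$. We have $w(0)=1$ and $1\le w(t+1)\le w(t)+1$. Hence $w$ takes each of the values $1,\dots,w(t)$ on $[0,t]$.

\section{Background}

\subsection{Two Receivers}
For $K=2$ the capacity is found in~\cite{BLK} everywhere except in region~(f), which is defined by
\[
T_1\le B_2,\qquad T_2<T_1+B_1 .
\]
In this region \cite{BLK} proves the bound
\begin{equation}\label{eq:old}
C\le C^+=\frac{T_2-B_1}{2(T_2-B_1)+B_2-T_1}
\end{equation}
and determines $C$ on the edges $T_1=B_1$ and $T_2=B_2$. We recall these results for comparison only; our proofs do not use them.

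\subsection{Reduced Bases}
Let $\F$ be a finite field. The degree of a nonzero $g\in\F[z]^n$ is the largest degree of its entries, and its \emph{leading vector} is the coefficient of $z^{\deg g}$. Vectors $g_1,\dots,g_n$ are \emph{reduced} if their leading vectors are linearly independent. They then have the predictable degree property~\cite{Forney}: for polynomials $c_j$, not all zero,
\begin{equation}\label{eq:pdp}
\deg\sum_jc_jg_j=\max_{j:\,c_j\ne0}\,(\deg c_j+\deg g_j).
\end{equation}
Indeed, the coefficient of that power of $z$ is a nontrivial combination of leading vectors.

\section{Example}\label{sec:example}

Consider the three receivers $(1,1)$, $(2,3)$ and $(3,5)$. Over $\F_2$ let
\begin{equation}\label{eq:ex}
x[t]=(s[t],p[t]),\qquad p[t]=s[t-1]+s[t-3],
\end{equation}
and let a burst begin at time $0$, with the earlier symbols known. If its length is one, $p[1]$ gives $s[0]$. If its length is two, $p[2]$ gives $s[1]$ and $p[3]$ gives $s[0]$. If its length is three, $p[4]$ gives $s[1]$, $p[5]$ gives $s[2]$, and then $p[3]$ gives $s[0]$. So this code of rate $1/2$ serves all three receivers.

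Now tighten the third receiver to $(3,4)$. Any two of the receivers can still be served at rate $1/2$. For the pairs containing $(1,1)$ this is the theorem of~\cite{BKM}, and for the remaining pair it suffices to repeat each symbol after three steps. Yet Theorem~\ref{thm:high} will show that the capacity for all three is $2/5$. The problem for $K$ receivers is thus not determined by its two-receiver subproblems.

\section{Construction of Optimal MU-SCo}

Consider real arrays $a(u,v)$ indexed by integers $u,v\ge1$ with $u+v\le T_K+1$. For $1\le t\le T_K$ and $1\le u,v\le t$, let
\[
P_t(u)=\sum_{v'=1}^{t+1-u}a(u,v'),\qquad Q_t(v)=\sum_{u'=1}^{t+1-v}a(u',v).
\]
These are the row and column sums of the corner triangle $u+v\le t+1$.

\begin{thm}\label{thm:main}
Let $\rho^\star$ be the least $\rho$ for which some array $a\ge0$ satisfies
\begin{align}
1&\ge P_t(1)\ge P_t(2)\ge\dots\ge P_t(t), &&1\le t\le T_K,\label{eq:P}\\
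\rho&\ge Q_t(1)\ge Q_t(2)\ge\dots\ge Q_t(t), &&1\le t\le T_K,\label{eq:Q}\\
P_{T_i}(B_i)&=1, &&1\le i\le K.\label{eq:D}
\end{align}
Then $C=1/(1+\rho^\star)$. Over every finite field, the capacity is attained by a systematic time-invariant linear convolutional code of memory at most $T_K$.
\end{thm}

\subsection{Converse}
Fix an MU-SCo of rate $R$. We produce a feasible array with $\rho=1/R-1$.

Write $x[c:d]$ for $(x[c],\dots,x[d])$, which is empty if $c>d$, and $x[<c]$ for all channel symbols before time $c$. Symbols with negative index are constants. For a bounded sequence $\phi(\tau)$, let $\langle\phi\rangle$ be the limit of $\frac1m\sum_{\tau=0}^{m-1}\phi(\tau)$ along a subsequence of values of $m$. Only finitely many sequences occur below, so one subsequence serves for all of them. This average is linear, monotone, and unchanged by a shift of $\tau$.

The block $x[0:m-1]$ is a function of $s[0],\dots,s[m-1]$, and it determines $s[0],\dots,s[m-1-T_1]$. Its entropy is therefore $mh+O(1)$, and
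\begin{equation}\label{eq:h}
\big\langle H(x[\tau]\mid x[<\tau])\big\rangle=h .
\end{equation}
Let the burst of receiver $i$ begin at time $\tau$. By time $\tau+T_i$ this receiver knows $s[0],\dots,s[\tau]$, and hence $x[\tau]$. Thus
\begin{equation}\label{eq:dec}
H\big(x[\tau]\mid x[<\tau],\,x[\tau+B_i:\tau+T_i]\big)=0 .
\end{equation}

Define the nonnegative array
\[
a(u,v)=\frac1h\Big\langle I\big(x[\tau];\,x[\tau+u+v-1]\;\big|\;x[<\tau],\,x[\tau+u:\tau+u+v-2]\big)\Big\rangle .
\]
Summing over $v$ with the chain rule gives
\[
P_t(u)=\frac1h\Big\langle I\big(x[\tau];\,x[\tau+u:\tau+t]\;\big|\;x[<\tau]\big)\Big\rangle .
\]
This is nonincreasing in $u$, and it is at most $1$ by~\eqref{eq:h}. For $(u,t)=(B_i,T_i)$ it equals $1$ by~\eqref{eq:h} and~\eqref{eq:dec}. This proves~\eqref{eq:P} and~\eqref{eq:D}.

For the column sums, fix $v\le t$ and put $Y=x[\tau+t-v+1:\tau+t-1]$. In the definition of $a(u,v)$, shift $\tau$ by $c=t+1-u-v$. As $u$ runs from $1$ to $t+1-v$, the shift $c$ runs through $0,\dots,t-v$. The chain rule and~\eqref{eq:h} give
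\begin{align*}
hQ_t(v)&=\sum_{c=0}^{t-v}\big\langle I\big(x[\tau+c];\,x[\tau+t]\mid x[<\tau+c],\,Y\big)\big\rangle\\
&=\big\langle H(x[\tau+t]\mid x[<\tau],\,Y)-H(x[\tau+t]\mid x[<\tau+t])\big\rangle\\
&=\big\langle H(x[\tau+t]\mid x[<\tau],\,Y)\big\rangle-h .
\end{align*}
Increasing $v$ enlarges $Y$, so $Q_t(v)$ is nonincreasing in $v$. Also $hQ_t(1)\le\log|\cX|-h$. Hence~\eqref{eq:Q} holds with $\rho=1/R-1$, and $R\le1/(1+\rho^\star)$.

The repetition code $x[t]=(s[t],s[t-T_1],\dots,s[t-T_K])$ is an MU-SCo, so the program is feasible. It is bounded below by $0$ and has integer data. It therefore has a rational optimal solution.

\subsection{Schedules}
The encoder will be built from $n$ polynomial vectors, called rows. At each time $k$ rows are held and the others are multiplied by $z$. A schedule specifies which rows are held, together with lower bounds on their degrees.

\begin{definition}[Schedule]
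An $(n,k)$ schedule consists of $k$-element sets $A_t\subseteq\{1,\dots,n\}$ and integers $d_j(t)$, for $t\ge0$ and $1\le j\le n$, such that:
\begin{itemize}
\item[(S1)] $d_j(0)\le0$ and $d_j(t+1)\le d_j(t)+\one\{j\notin A_t\}$;
\item[(S2)] $d_j(t)\ge b(t)$ for all $j\in A_t$;
\item[(S3)] for all $t\ge1$ and all integers $u$,
\[
|\{j\in A_t:d_j(t)\ge u\}|\ \ge\ |\{j\in A_{t-1}:d_j(t)\ge u\}| .
\]
\end{itemize}
Row $j$ is \emph{held} at time $t$ if $j\in A_t$.
\end{definition}

It is enough to give a schedule up to some time $M\ge T_K$. It then extends by $A_t=A_M$ and $d_j(t)=d_j(M)$ for $t>M$.

\begin{lem}\label{lem:sched}
Let $(a,\rho)$ be a rational feasible point of the program. Choose $k$ so that $r=k\rho$ and all $ka(u,v)$ are integers. Then a $(k+r,k)$ schedule exists.
\end{lem}

\begin{proof}
For $0\le t\le T_K$ set $P_t(0)=1$, $Q_t(0)=\rho$ and $P_t(t+1)=Q_t(t+1)=0$. Impose equality in (S1), so that $0\le d_j(t)\le t$. We choose the sets $A_t$ inductively so that, for $0\le u\le t+1$,
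\begin{equation}\label{eq:count}
\begin{aligned}
|\{j\in A_t:d_j(t)\ge u\}|&=kP_t(u),\\
|\{j\notin A_t:d_j(t)\ge u\}|&=r-kQ_t(t+1-u).
\end{aligned}
\end{equation}
Any $A_0$ will do. Suppose~\eqref{eq:count} holds at time $t-1$. For $1\le u\le t$, the number of rows with $d_j(t)\ge u$ is
\[
kP_{t-1}(u)+r-kQ_{t-1}(t+1-u)=kP_t(u)+r-kQ_t(t+1-u).
\]
The two sides agree because $P_t(u)-P_{t-1}(u)$ and $Q_t(t+1-u)-Q_{t-1}(t+1-u)$ both equal $a(u,t+1-u)$. The right side is also the correct count for $u=0$ and $u=t+1$. So for $0\le u\le t$ the number of rows with $d_j(t)=u$ is
\[
k\big[P_t(u)-P_t(u+1)\big]+k\big[Q_t(t-u)-Q_t(t+1-u)\big].
\]
Both terms are nonnegative integers, by~\eqref{eq:P} and~\eqref{eq:Q}. Put $k[P_t(u)-P_t(u+1)]$ of these rows into $A_t$, for each $u$. This gives~\eqref{eq:count} at time $t$.

Rows in $A_{t-1}$ have $d_j(t)=d_j(t-1)$, so (S3) follows from $P_t(u)\ge P_{t-1}(u)$. For $t\ge T_i$ we have $P_t(B_i)\ge P_{T_i}(B_i)=1$, which gives (S2).
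\end{proof}

\subsection{Code Construction}
Fix an $(n,k)$ schedule and a finite field $\F$. Number the rows so that $A_0=\{1,\dots,k\}$. Start from the unit vectors $g_j=e_j\in\F[z]^n$. For $t=0,1,\dots,T_K$, carry out \emph{stage} $t$, which has two steps.
\begin{itemize}
\item \textbf{Exchange} (omitted for $t=0$). Sort each of the sets $A_{t-1}\setminus A_t$ and $A_t\setminus A_{t-1}$ by the values $d_j(t)$, and pair them in order. By (S3), each pair $j\in A_{t-1}\setminus A_t$, $j'\in A_t\setminus A_{t-1}$ has $d_{j'}(t)\ge d_j(t)$. If $\deg g_{j'}\ge\deg g_j$, replace $g_{j'}$ by $g_{j'}+g_j$. Otherwise interchange $g_j$ and $g_{j'}$.
\item \textbf{Shift.} Multiply $g_j$ by $z$ for every $j\notin A_t$.
\end{itemize}
Let $\cM_t$ be the $\F[z]$-module generated by the rows after stage $t$, and let $\cM_{-1}=\F[z]^n$.

\begin{lem}\label{lem:inv}
After stage $t$ the following hold.
\begin{enumerate}
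\item The rows are reduced.
\item $\deg g_j\ge d_j(t)+\one\{j\notin A_t\}$ for all $j$.
\item The rows outside $A_t$ have constant term zero. The constant terms of the rows in $A_t$ are $e_1,\dots,e_k$ in some order.
\item $z\cM_{t-1}\subseteq\cM_t\subseteq\cM_{t-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $t$. When stage $t$ begins, the rows are reduced, and $\deg g_j\ge d_j(t)$ for all $j$ by (S1).

An addition leaves the leading vector of $g_{j'}$ unchanged if $\deg g_{j'}>\deg g_j$. If the degrees are equal, it adds the leading vector of $g_j$ to it. In both cases the degrees and the independence of the leading vectors are preserved. In an interchange both rows have degree at least $d_{j'}(t)\ge d_j(t)$, so the degree bounds are again preserved. The shift keeps the leading vectors and raises the degrees outside $A_t$ by one. This proves 1) and 2).

Before the exchange, $g_{j'}$ has constant term zero. After either operation it has the former constant term of $g_j$. The shift then clears the constant terms outside $A_t$, which proves 3). The exchange does not alter the module, so 4) follows from the shift.
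\end{proof}

After stage $T_K$, arrange the rows in $A_{T_K}$ as a $k\times n$ matrix $G(z)=[\,G_1(z)\ \ G_2(z)\,]$ with $G_1(0)=I_k$ and $G_2(0)=0$. Then $G_1$ is invertible as a matrix of power series. Define
\[
\Pi(z)=\sum_{m=1}^{T_K}\Pi_mz^m\equiv G_1(z)^{-1}G_2(z)\pmod{z^{T_K+1}} .
\]
The source symbols are uniform on $\F^k$, with $s[t]=0$ for $t<0$. The encoder sends
\begin{equation}\label{eq:code}
x[t]=\Big(s[t],\ \sum_{m=1}^{T_K}s[t-m]\,\Pi_m\Big)\in\F^n .
\end{equation}
This code is systematic and has rate $k/n$.

\subsection{Example}
For the receivers $(1,1)$, $(2,3)$, $(3,5)$ take $n=2$, $k=1$ and $\F=\F_2$. Table~\ref{tab:ex} shows a schedule, with equality in (S1), and the rows after each stage. The last held row is $(1,z+z^3)$, which is the code~\eqref{eq:ex}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$t$&0&1&2&3&4&5\\\hline
$b(t)$&0&1&1&2&2&3\\
$A_t$&$\{1\}$&$\{2\}$&$\{2\}$&$\{1\}$&$\{1\}$&$\{2\}$\\\hline
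$g_1$&$(1,0)$&$(z,0)$&$(z^2,0)$&$(1+z^2,z)$&$(1+z^2,z)$&$(z+z^3,z^2)$\\
$g_2$&$(0,z)$&$(1,z)$&$(1,z)$&$(z,z^2)$&$(z^2,z^3)$&$(1,z+z^3)$\\\hline
\end{tabular}
\caption{The construction for the example of Section~\ref{sec:example}.}
\label{tab:ex}
\end{table}

\subsection{Decoding at Receiver $i$}

\begin{lem}\label{lem:dec}
For the code~\eqref{eq:code}, $s[t]$ is a linear function of the earlier source symbols and $x[t+B_i:t+T_i]$.
\end{lem}

\begin{proof}
By linearity and time invariance it suffices to show that $x[B_i:T_i]=0$ implies $s[0]=0$. Let $c(z)=\sum_{t=0}^{T_i}x[t]z^t$. Modulo $z^{T_i+1}$ we have
\[
c(z)\equiv s(z)\,[\,I_k\ \ \Pi(z)\,]\equiv s(z)\,G_1(z)^{-1}G(z).
\]
So $c$ is congruent to a polynomial combination of the rows of $G$. By part 4) of Lemma~\ref{lem:inv}, the module $\cM_{T_i}$ contains both these rows and $z^{T_i+1}\F[z]^n$. Hence $c\in\cM_{T_i}$.

Write $c=\sum_jc_jg_j$ in terms of the rows after stage $T_i$. If $x[B_i:T_i]=0$, then $c=0$ or $\deg c<B_i$. The rows in $A_{T_i}$ have degree at least $B_i$, by (S2) and part 2) of Lemma~\ref{lem:inv}. So~\eqref{eq:pdp} forces $c_j=0$ for all $j\in A_{T_i}$. The other rows have constant term zero. Thus $x[0]=c(0)=0$, and so $s[0]=0$.
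\end{proof}

Receiver $i$ reads each unerased source symbol directly and recovers the erased ones in order. If $x[t]$ lies in the burst, then $x[t+B_i:t+T_i]$ lies after the burst. The earlier source symbols are known by time $t-1+T_i$. Lemma~\ref{lem:dec} therefore gives $s[t]$ at time $t+T_i$. The same decoder corrects any number of bursts separated by at least $T_i$ received symbols.

Thus every $(n,k)$ schedule gives an MU-SCo of rate $k/n$. Applying Lemma~\ref{lem:sched} to a rational optimal solution gives rate $1/(1+\rho^\star)$. This completes the proof of Theorem~\ref{thm:main}, and it also shows that
\begin{equation}\label{eq:max}
C=\max\{k/n:\ \text{an $(n,k)$ schedule exists}\}.
\end{equation}

\textbf{Note on Complexity}: Building the code from a schedule, encoding and decoding are all linear algebra of size polynomial in $n$ and $T_K$. In Theorem~\ref{thm:main}, $k$ is a common denominator of an optimal solution, and we do not claim that it is small. In Theorem~\ref{thm:high} below, $k$ and $n$ can be taken as small as the rate permits.

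\section{Optimal DE-SCo for $K$ Receivers}

Define
\[
N(v)=|\{t\ge0:w(t)\le v\}|,\qquad
\Lambda=\max_{v\ge1}\frac{N(v)}{v},\qquad
\rho_0=\max_{1\le j\le K}\frac{B_j}{\max_{i\le j}L_i},
\]
where $v$ ranges over integers. For $v\ge\max_iL_i$ we have $N(v)=v+B_K$. So the maximum defining $\Lambda$ is attained at some $v\le\max_iL_i$.

\begin{thm}\label{thm:high}
For all parameters, $C\le1/\Lambda\le1/(1+\rho_0)$. Moreover:
\begin{itemize}
\item[(a)] if $L_1\le L_2\le\dots\le L_K$, then $C=1/\Lambda$;
\item[(b)] if $\rho_0\le1$, then $C=1/(1+\rho_0)$.
\end{itemize}
In both cases an $(n,k)$ schedule exists whenever $k/n\le C$.
\end{thm}

In particular $C\ge1/2$ if and only if $\rho_0\le1$, so part (b) covers every system of capacity at least $1/2$. For the receivers $(1,1)$, $(2,3)$, $(3,4)$ of Section~\ref{sec:example}, $(L_1,L_2,L_3)=(1,2,2)$, $N(1)=2$ and $N(2)=5$. Part (a) gives $C=2/5$.

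\subsection{Converse}

\begin{lem}\label{lem:hold}
In any schedule, a row that is held at time $t$ is held at most $w(t)$ times in $[0,t]$.
\end{lem}

\begin{proof}
If row $j$ is held $m$ times before $t$, then $b(t)\le d_j(t)\le t-m$ by (S2) and (S1). Hence $m+1\le w(t)$.
\end{proof}

Fix $v$ and consider the $N(v)$ times with $w(t)\le v$. A row is held at no more than $v$ of them, by Lemma~\ref{lem:hold} applied to the last such time at which it is held. Exactly $k$ rows are held at each time, so $kN(v)\le nv$. By~\eqref{eq:max}, $C\le1/\Lambda$.

Now take $v=\max_{i\le j}L_i$. Every $t<T_j$ has $w(t)\le v$. Every $t$ with $T_j\le t<v+B_j$ has $w(t)\le t+1-B_j\le v$. So $N(v)\ge v+B_j$, and $\Lambda\ge1+\rho_0$.

\subsection{Code Construction for Nondecreasing $L_i$}\label{sec:greedy}
Let $L_1\le\dots\le L_K$ and $n\ge k\Lambda$. We build a schedule backwards in time, in terms of the numbers $\ell_j(t)=t-d_j(t)$.

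Let $\bar w(t)=\max_{\tau\le t}w(\tau)$. Choose $M\ge T_K$ with $w(M)=\bar w(M)$, and set $\ell_j(M+1)=w(M)$ for all $j$. For $t=M,M-1,\dots,0$ proceed as follows.
\begin{itemize}
\item Put $m_j(t)=\min\{\ell_j(t+1),\bar w(t)\}$. Call row $j$ \emph{eligible} if $m_j(t)\le w(t)$.
\item Let $A_t$ consist of $k$ eligible rows with the largest values $m_j(t)$.
\item Put $\ell_j(t)=m_j(t)-\one\{j\in A_t\}$.
\end{itemize}
We verify the construction in three steps.

\textbf{(1) The sets $A_t$ exist and satisfy (S2) and (S3).}
All rows are eligible at time $M$. For $t<M$, a row $j\in A_{t+1}$ has $\ell_j(t+1)\le w(t+1)-1\le w(t)$. It is therefore eligible at time $t$, with $m_j(t)=\ell_j(t+1)$, and so $A_t$ exists. Since $A_t$ takes the largest eligible values and $\ell_j(t+1)\ge m_j(t)$, every $v$ satisfies
\[
|\{j\in A_t:\ell_j(t+1)>v\}|\ \ge\ |\{j\in A_{t+1}:\ell_j(t+1)>v\}| .
\]
Taking complements in the two sets gives (S3) at time $t+1$. For $j\in A_t$, the inequality $\ell_j(t)\le w(t)-1$ is (S2).

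\textbf{(2) If some row is ineligible at time $t$, then $m_j(t)=w(t)$ for all $j\in A_t$.}
We use backward induction. If $t=M$, or $t$ is the last time of a phase, then $w(t)=\bar w(t)$, because the $L_i$ are nondecreasing. All rows are then eligible.

Otherwise $w(t+1)=w(t)+1$, and an ineligible row $j$ has $\ell_j(t+1)\ge w(t+1)$. At time $t+1$ this row was either ineligible, or eligible with value $w(t+1)$ but not chosen. In both cases all rows of $A_{t+1}$ had value $w(t+1)$. At time $t$ these $k$ rows have value $w(t)$, the largest eligible value, and the claim follows.

\textbf{(3) Condition (S1) holds.}
The relation $\ell_j(t+1)\ge\ell_j(t)+\one\{j\in A_t\}$ is the second part of (S1). It remains to prove $\ell_j(0)\ge0$. Let $N_t(v)=|\{0\le\tau<t:w(\tau)\le v\}|$. We show by backward induction that
\begin{equation}\label{eq:inv}
\sum_j\min\{\ell_j(t),v\}\ \ge\ kN_t(v)\qquad\text{for all integers }v\ge0 .
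\end{equation}
The case $v=0$ says that every $\ell_j(t)$ is nonnegative, as required.

At $t=M+1$, inequality~\eqref{eq:inv} follows from $n\ge k\Lambda$ when $v\le w(M)$. Neither side changes as $v$ grows beyond $w(M)$. Now assume~\eqref{eq:inv} at time $t+1$, and put $\Phi(v)=\sum_j\min\{m_j(t),v\}$. Applying the hypothesis to $\min\{v,\bar w(t)\}$ gives
\[
\Phi(v)\ge kN_{t+1}(v)\qquad\text{for all }v\ge0 .
\]
The left side of~\eqref{eq:inv} equals $\Phi(v)-e$, where $e$ is the number of $j\in A_t$ with $m_j(t)\le v$. If $v\ge w(t)$, then $e=k$ and $N_t(v)=N_{t+1}(v)-1$, so~\eqref{eq:inv} holds. It also holds if $e=0$.

Suppose finally that $v<w(t)$ and $e>0$, and let $\delta=w(t)-v\ge1$. By step (2) all rows are eligible. By the choice of $A_t$, exactly $k-e$ rows have $m_j(t)>v$. Also $N_{t+1}(w(t))\ge N_t(v)+\delta$, because $w$ takes each of the values $v+1,\dots,w(t)$ on $[0,t]$. Hence
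\[
\Phi(v)\ \ge\ \Phi(w(t))-(k-e)\delta\ \ge\ kN_t(v)+e\delta\ \ge\ kN_t(v)+e .
\]
This proves~\eqref{eq:inv}, and with it part (a).

\subsection{Code Construction for $\rho_0\le1$}
Call $i$ a \emph{record} if $L_i>L_{i'}$ for all $1\le i'<i$. Divide the receivers into consecutive groups, with one group starting at each record. Replace the group $i,i+1,\dots,j$ by the single receiver $(B_j,T_i)$. This is an admissible receiver, since $B_j\le\rho_0L_i\le T_i$, and its requirement implies those of the whole group. Its parameter $L$ in the new system is $T_i-B_{i-1}=L_i$.

A schedule for the new system is a schedule for the original one, because $b(t)$ has not decreased. So we may assume that $L_1<\dots<L_K$ and $B_i\le\rho_0L_i$ for all $i$. By Section~\ref{sec:greedy} it suffices to prove $N(v)\le(1+\rho_0)v$ for all $v\ge1$.

Let $i$ be the last phase that contains a time with $w(t)\le v$. All times counted by $N(v)$ lie in $[0,v+B_i-1]$, and so does $T_i$. If $i=0$ or $v\ge L_i$, then $N(v)\le v+B_i\le(1+\rho_0)v$. Otherwise $w$ takes each of the values $v+1,\dots,L_i$ before time $T_i$, and these times are not counted. Hence
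\[
N(v)\le v+B_i-(L_i-v)\le2v-(1-\rho_0)L_i\le(1+\rho_0)v .
\]
This completes the proof of Theorem~\ref{thm:high}.

\subsection{Minimum Delays}

\begin{cor}\label{cor:desco}
Let $T\ge B$, let $B=B_1<B_2<\dots<B_K$, and put
\[
T_j^\star=\Big\lceil\frac{T}{B}\,B_j\Big\rceil+B_{j-1}.
\]
Over every finite field there is a code with $T$ source sub-symbols and $B$ parity sub-symbols per channel symbol that serves all the receivers $(B_j,T_j^\star)$. Any code of rate $T/(T+B)$ that serves the first $j-1$ of them needs delay at least $T_j^\star$ for bursts of length $B_j$.
\end{cor}

\begin{proof}
With these delays, $L_j=\lceil B_jT/B\rceil$ is strictly increasing and $\rho_0=B/T\le1$. Theorem~\ref{thm:high}(b) gives the code. For $j=1$ the lower bound is the single-receiver bound. For $j\ge2$, keep the first $j$ receivers and lower the last delay to $T_j^\star-1$, which still exceeds $T_{j-1}^\star$. Then $L_i<B_jT/B$ for all $i\le j$. So $\rho_0>B/T$ and $C<T/(T+B)$.
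\end{proof}

For $K=2$ and $B_2=\alpha B$ this is the main theorem of~\cite{BKM}.

\section{The Low-Delay Regime}

For $0\le i<K$ let $D_i=T_{i+1}-T_i$ be the length of phase $i$. Define
\begin{align*}
\omega_0&=\frac1{T_1},&\omega_i&=\frac{1-\theta_i\,\omega_{i-1}}{D_i}&&(1\le i<K),\\
\xi_K&=1,&\xi_i&=1-\frac{\theta_{i+1}}{D_i}\,\xi_{i+1}&&(0\le i<K).
\end{align*}

\begin{thm}\label{thm:low}
Suppose that $T_i\le B_{i+1}$ for $1\le i<K$, and that $\omega_0\le\omega_1\le\dots\le\omega_{K-1}$. Then
\[
C=\frac1{\xi_0+\xi_1+\dots+\xi_K}.
\]
\end{thm}

\subsection{Converse}
Give each time in phase $i<K$ the weight $\omega_i$, and give time $T_K$ the weight $\omega_K=1-\theta_K\omega_{K-1}$. We claim that in any schedule, the times in $[0,T_K]$ at which a given row is held have total weight at most $1$. Let $t$ be the last of these times, and apply Lemma~\ref{lem:hold}.
\begin{itemize}
\item If $t$ is in phase $0$, the weight is at most $T_1\omega_0=1$.
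\item If $t$ is in phase $i$ with $0<i<K$, there are at most $L_{i+1}=\theta_i+D_i$ such times. At most $D_i$ of them have weight $\omega_i$, and the others have weight at most $\omega_{i-1}\le\omega_i$. The total is at most $D_i\omega_i+\theta_i\omega_{i-1}=1$.
\item If $t=T_K$, there are at most $\theta_K$ earlier times. The total is at most $\omega_K+\theta_K\omega_{K-1}=1$.
\end{itemize}
Now sum over the $n$ rows and use $D_i=\xi_iD_i+\xi_{i+1}\theta_{i+1}$:
\begin{align*}
\frac nk\ \ge\ \sum_{i=0}^{K-1}D_i\omega_i+\omega_K
&=\xi_0D_0\omega_0+\sum_{i=1}^{K-1}\xi_i(D_i\omega_i+\theta_i\omega_{i-1})+\xi_K(\omega_K+\theta_K\omega_{K-1})\\
&=\xi_0+\dots+\xi_K .
\end{align*}
The converse follows from~\eqref{eq:max}.

\subsection{Code Construction}
The hypothesis $T_i\le B_{i+1}$, which is automatic for $i=0$, says that $\theta_{i+1}\le D_i$. Backward induction gives $0\le1-\xi_i\le\xi_{i+1}\le1$. Choose $k$ so that all $k\xi_i$ are integers. Take disjoint groups of rows $\cG_0,\dots,\cG_K$ with $|\cG_i|=k\xi_i$, and impose equality in (S1).
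\begin{itemize}
\item At time $t$ in phase $i<K$, hold all of $\cG_i$, together with $k(1-\xi_i)$ rows of $\cG_{i+1}$ that have the largest values $d_j(t)$.
\item At time $T_K$, hold $\cG_K$.
\end{itemize}
The rows of $\cG_{i+1}$ are not held before phase $i$, so they enter it with $d_j=T_i$. During the phase their values stay within one of each other, since the smallest values are the ones incremented. Together these rows are held $k(1-\xi_i)D_i=|\cG_{i+1}|\,\theta_{i+1}$ times. So each is held exactly $\theta_{i+1}$ times, and each leaves the phase with $d_j=T_{i+1}-\theta_{i+1}=B_{i+1}$.

It follows that in phase $i$ the rows of $\cG_i$ have value $B_i$, and those of $\cG_{i+1}$ have values in $[T_i,B_{i+1}]$. This gives (S2). Within a phase, (S3) holds because the largest values are chosen. At time $T_{i+1}$ it holds because the previously held rows have values at most $B_{i+1}$, and the newly held rows have values at least $B_{i+1}$. We have a schedule with $n=k\sum_i\xi_i$, and Theorem~\ref{thm:low} is proved.

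\subsection{Two Receivers}

\begin{cor}\label{cor:two}
For $K=2$ the capacity is $1/(1+\rho^\star)$, where
\[
\rho^\star=
\begin{cases}
\max\Big\{\dfrac{B_1}{T_1},\ \dfrac{B_2}{T_2-B_1},\ \dfrac{T_1+B_1+B_2-T_2}{T_1}\Big\},& T_2\ge T_1+B_1,\\[3mm]
\dfrac{B_2}{T_1},& T_2<T_1+B_1,\ \ B_2\le T_1,\\[3mm]
1+\dfrac{B_1(B_2-T_1)}{T_1(T_2-T_1)},& T_2<T_1+B_1,\ \ B_2\ge T_1 .
\end{cases}
\]
\end{cor}

\begin{proof}
In the first case $L_1\le L_2$, so Theorem~\ref{thm:high}(a) applies. Here
\[
N(v)=\min\{v,L_1\}+(\min\{v,L_2\}-\theta_1)^++(v-\theta_2)^+ .
\]
This function vanishes at $0$ and is convex on $[0,L_1]$ and on $[L_1,L_2]$. So $N(v)/v$ is largest at $L_1$ or $L_2$, where $N(L_1)=T_1+B_1+(T_1-\theta_2)^+$ and $N(L_2)=L_2+B_2$.

In the second case $\rho_0=B_2/T_1\le1$, and Theorem~\ref{thm:high}(b) applies.

In the third case $\omega_1=B_1/(T_1(T_2-T_1))>\omega_0$, so Theorem~\ref{thm:low} applies. We have $\xi_1=(B_2-T_1)/(T_2-T_1)$ and $\xi_0=1-\xi_1(T_1-B_1)/T_1$. Hence $\xi_0+\xi_1+\xi_2=2+\xi_1B_1/T_1$.
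\end{proof}

The first two cases were found in~\cite{BLK}. The third is region~(f), where we obtain~\eqref{eq:f}. Comparison with~\eqref{eq:old} gives
\[
\frac1C-\frac1{C^+}=\frac{(B_2-T_1)(T_1-B_1)(T_1+B_1-T_2)}{T_1(T_2-T_1)(T_2-B_1)} .
\]
The earlier bound is therefore strictly above the capacity at every point of region~(f) with $B_1<T_1<B_2$.

\section{Numerical Results}

Table~\ref{tab:num} evaluates~\eqref{eq:f} at points of region~(f) where the capacity was not known. For comparison it lists the bound~\eqref{eq:old} and the rate $(1+B_1/T_1+B_2/T_2)^{-1}$ obtained by sending the parity checks of two separate SCo.

In the first line, the optimal schedule has groups of $7$, $4$ and $8$ rows, with $k=8$ and $n=19$. The converse gives weight $1/4$ to the times $0,\dots,3$, weight $3/8$ to the times $4,5$, and weight $5/8$ to time $6$. These weights sum to $19/8$.

\begin{table}[h]
\centering
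\begin{tabular}{|c|c|c|c|c|}
\hline
$(B_1,T_1)$&$(B_2,T_2)$&Separate parity checks&Capacity&Bound of~\cite{BLK}\\\hline
$(3,4)$&$(5,6)$&$0.387$&$8/19\approx0.421$&$0.429$\\
$(4,5)$&$(6,7)$&$0.376$&$5/12\approx0.417$&$0.429$\\
$(10,12)$&$(14,15)$&$0.361$&$9/23\approx0.391$&$0.417$\\
$(20,25)$&$(29,30)$&$0.361$&$25/66\approx0.379$&$0.417$\\\hline
\end{tabular}
\caption{Rates in region (f).}
\label{tab:num}
\end{table}

\section{Conclusion}

We have determined the multicast streaming capacity over burst-erasure channels for any number of receivers. Nonlinear encoders, time-varying encoders and large fields give no gain in rate over binary convolutional codes. The capacity has a closed form for any two receivers, for any system of capacity at least $1/2$, and in the two further regimes of Theorems~\ref{thm:high}(a) and~\ref{thm:low}.

For three or more receivers outside these regimes, the capacity is given exactly by the linear program, but we do not have a closed formula. It would also be useful to know how few sub-symbols an optimal code needs in general, and whether the method extends to channels with isolated erasures as well as bursts.

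\begin{thebibliography}{99}
\bibitem{Thesis} E.~Martinian, ``Dynamic information and constraints in source and channel coding,'' Ph.D. thesis, MIT, 2004.
\bibitem{MS} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{MT} E.~Martinian and M.~Trott, ``Delay-optimal burst erasure code construction,'' in \emph{Proc. ISIT}, 2007.
\bibitem{KS} A.~Khisti and J.~P. Singh, ``On multicasting with streaming burst-erasure codes,'' in \emph{Proc. ISIT}, 2009.
\bibitem{BKM} A.~Badr, A.~Khisti, and E.~Martinian, ``Diversity embedded streaming erasure codes (DE-SCo): Constructions and optimality,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~29, 2011; arXiv:1007.0522.
\bibitem{BLK} A.~Badr, D.~Lui, and A.~Khisti, ``Streaming codes for multicast over burst erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1303.4370.
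\bibitem{Massey} J.~L. Massey, ``Shift-register synthesis and BCH decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~15, 1969.
\bibitem{BL} B.~Beckermann and G.~Labahn, ``A uniform approach for the fast computation of matrix-type Pad\'e approximants,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~15, 1994.
\bibitem{Rueppel} R.~A. Rueppel, \emph{Analysis and Design of Stream Ciphers}. Springer, 1986.
\bibitem{LKG} Z.~Li, A.~Khisti, and B.~Girod, ``Correcting erasure bursts with minimum decoding delay,'' in \emph{Proc. Asilomar Conf. Signals, Systems and Computers}, 2011.
\bibitem{AC} N.~Adler and Y.~Cassuto, ``Burst-erasure correcting codes with optimal average delay,'' Technion CCIT Report 899, 2016.
\bibitem{Fong} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal streaming codes for channels with burst and arbitrary erasures,'' arXiv:1801.04241.
\bibitem{KK} M.~N. Krishnan and P.~V. Kumar, ``Rate-optimal streaming codes for channels with burst and isolated erasures,'' arXiv:1801.05919.
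\bibitem{Mux} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal multiplexed erasure codes for streaming messages with different decoding delays,'' arXiv:1901.03769.
\bibitem{Forney} G.~D. Forney, Jr., ``Minimal bases of rational vector spaces, with applications to multivariable linear systems,'' \emph{SIAM J. Control}, vol.~13, 1975.
\end{thebibliography}

\end{document}
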